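\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz,hyperref}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{thmd}{Theorem}
\renewcommand{\thethmd}{\arabic{thmd}$'$}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Sym}{\mathcal S}
\newcommand{\T}[1]{\mathsf T_{#1}}
\newcommand{\Pup}{P^{\vartriangle}}
\newcommand{\Pdown}{P^{\triangledown}}

\title[Puzzles from the bialternant formula]
{Puzzles for Grothendieck polynomials from the bialternant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the puzzle rules of Wheeler and Zinn-Justin for the
equivariant $K$-theory of Grassmannians, in both the Schubert basis and its
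dual. One factor of the product is written as a ratio of determinants, the
other as a five-vertex partition function, and the second is multiplied into
the first a row at a time. The eleven puzzle tiles, with their weights, appear
as the possible outcomes of this multiplication. No Yang--Baxter equation for
the tiles is needed, and every step is carried out by hand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The double Grothendieck polynomials $G^\lambda$ of Lascoux and
Sch\"utzenberger \cite{LS} represent the Schubert classes in the equivariant
$K$-theory of a Grassmannian. We are concerned with the coefficients in
\[
G^\lambda G^\mu=\sum_\nu c^{\lambda,\mu}_\nu\,G^\nu .
\]
Knutson and Tao \cite{KT} computed their analogues in equivariant cohomology by
means of puzzles. In ordinary $K$-theory there are a tableau rule of Buch
\cite{Buch} and a puzzle rule of Vakil \cite{Vakil}. Pechenik and Yong
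\cite{PY} found the first positive rules in equivariant $K$-theory. Wheeler and
Zinn-Justin \cite{WZJ} then gave a rule with purely local tiles, together with
a companion for the dual basis $G_\lambda$. These are the two main theorems of
\cite{WZJ}, and our purpose is to reprove them.

The earlier proofs of the local rule known to us all treat puzzles as an
integrable model of rank at least two. The original one uses a Yang--Baxter
equation between three $9\times9$ matrices to obtain an identity for large $n$,
specializes it in four ways, and ends with a stability argument. Knutson and
Zinn-Justin \cite{KZJ1} found a shorter route, which combines Yang--Baxter and
bootstrap equations with a formula for the restrictions of Schubert classes to
fixed points. Fan, Guo and Xiong \cite{FGX} use two Yang--Baxter equations to
match two recurrences in the equivariant parameters. The last two methods reach
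well beyond Grassmannians. In each of the three, however, the tiles are written
down first, and the proof depends on verifying that they satisfy these
equations.

In the proof below the tiles are derived instead. The only verification
concerns two adjacent vertices of the five-vertex model, and it fits in the
four lines of \eqref{eq:two}.

\subsection{Methodology}
We follow the plan of Stembridge's proof of the Littlewood--Richardson rule
\cite{St}: multiply an alternant by a combinatorial expansion of the other
factor, and use a symmetry to remove the unwanted terms. This plan was carried
out in ordinary $K$-theory by Ikeda and Shimazaki \cite{IS}, and in equivariant
cohomology by Kreiman \cite{Kr}, who also converted his tableaux into puzzles
by a bijection. Here we remove the unwanted terms after each row of a vertex
model. This requires neither involutions nor tableaux, and it produces the
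puzzles directly. There are three steps.

{\bf 1.} Five of the eleven tiles form the five-vertex model used for
Grothendieck polynomials in \cite{MoSa,GK,WZJ}. Its partition functions have a
symmetry in adjacent variables (Lemma~\ref{lem:bal}). This is a form of the
familiar rank-one Yang--Baxter equation, and it takes the place of the
Bender--Knuth involutions.

{\bf 2.} We view the alternant for $G^\lambda$ as a system of $k$ particles.
Under multiplication by one row of the five-vertex model, each particle stays
put or advances one step, and collisions are resolved by step {\bf 1}. A record
of these moves is precisely a row of puzzle tiles (Lemma~\ref{lem:key}). This
is the new ingredient.

{\bf 3.} Stacking $n$ rows gives a square, with a boundary of the kind used in
\cite{FGX}. When the two secondary alphabets coincide, half of the square is
frozen and the triangle remains.

\subsection{Layout of paper}
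Section~\ref{sec:results} states the theorems. Section~\ref{sec:model} sets up
the alternants and the five-vertex model, and Section~\ref{sec:proofs} contains
the proofs. Section~\ref{sec:discuss} comments on polynomial identities and on
the other rules of \cite{WZJ}. No result from the literature is assumed.

\subsection{Young diagrams and other notation}
Fix $0\leq k\leq n$. The letters $\lambda,\mu,\nu$ denote words of length $n$
with $k$ zeros and $n-k$ ones. Such a word encodes a Young diagram in the
$k\times(n-k)$ rectangle, whose \emph{frame} in the sense of \cite{WZJ} is the
set of positions of the zeros. The empty diagram is $\varnothing=0^k1^{n-k}$.
We write $\lambda^*$ for $\lambda$ read backwards, and $\hat\lambda$ for
$\lambda$ with each $0$ replaced by $2$.

We use alphabets $x=(x_1,\dots,x_k)$, $y=(y_1,\dots,y_n)$ and
$z=(z_1,z_2,\dots)$, and put $y^*=(y_n,\dots,y_1)$. ``Polynomial'' means
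polynomial in $x$, with coefficients that are Laurent polynomials in $y$
and~$z$.

\section{Main results}\label{sec:results}

Theorem $m$ is a rule for the $G^\lambda$ and Theorem $m'$ is the rule for
their duals. Theorems~\ref{thm:main} and~\ref{thm:dual} are Theorems~2 and~$2'$
of \cite{WZJ}.

\subsection{Grothendieck polynomials}
The polynomials $G^\lambda=G^\lambda(x;y)$ are defined by
\begin{equation}\label{eq:def}
G^{1^{n-k}0^k}=\prod_{i=1}^k\prod_{j=1}^{n-k}\Big(1-\frac{x_i}{y_j}\Big),
\qquad
G^{\cdots01\cdots}=D_m\,G^{\cdots10\cdots},
\end{equation}
where the displayed letters are in positions $m,m+1$ and
$D_mf=(y_mf-y_{m+1}f|_{y_m\leftrightarrow y_{m+1}})/(y_m-y_{m+1})$.
Their duals are
\begin{equation}\label{eq:defdual}
G_\lambda(x;y)=\prod_{i=1}^kx_i\prod_{j:\,\lambda_j=0}y_j^{-1}\;
G^{\lambda^*}(x;y^*).
\end{equation}
For symmetric polynomials we write $f\equiv f'$ if $f$ and $f'$ agree whenever
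$x$ is specialized to a $k$-element subset of $y$. This is equality in
$K_T(Gr(k,n))$. Each of the two families is linearly independent modulo
$\equiv$ (see Lemma~\ref{lem:dual}), so the identities below determine the
structure constants.

\subsection{Puzzles}
A \emph{tile} is a unit lozenge, with horizontal short diagonal, whose sides
are labelled in one of the following ways. Its weight depends on a parameter
$w$.
\begin{equation}\label{eq:tiles}
\begin{array}{l|ccccc|cccccc}
 &\T1&\T2&\T3&\T4&\T5&\T6&\T7&\T8&\T9&\T{10}&\T{11}\\ \hline
\text{NW (top)}   &0&0&2&2&0&1&1&2&0&1&0\\
\text{NE (right)} &0&0&1&1&1&0&1&2&2&1&2\\
\text{SW (left)}  &0&1&1&0&1&0&1&0&1&2&2\\
\text{SE (bottom)}&0&2&2&0&0&1&1&1&1&0&0\\ \hline
\text{weight}     &1&1&1&w&1-w&1&1&-w&w&1&1
\end{array}
\end{equation}
These are the weighted lozenges of \cite{WZJ}. In the colours of that paper,
$0,1,2$ mean green, empty, red+green on the NW and SE sides, and empty, red,
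red+green on the NE and SW sides. The equivariant lozenge is $\T5$, and $\T8$
contains the $K$-tile.

We deform lozenges into squares, renaming the sides as in \eqref{eq:tiles}.
Columns are numbered from the left, rows from the top, and words are read in
the same directions. The \emph{cell} $(i,j)$ lies in column $i$ and row $j$. In
a \emph{tiling}, adjacent tiles agree on their common side, and the weight is
the product of the weights of the tiles.

Consider a grid with $n$ columns and $N$ rows, and put $w=y_i/z_j$ in the cell
$(i,j)$. Let $Z(u,\beta;\alpha,v)$ be the total weight of its tilings with top
$u$, right side $\beta$, left side $\alpha$ and bottom $v$.
\begin{center}
\begin{tikzpicture}[scale=1.6]
\draw (0,0) rectangle (1,1);
\node[above] at (.5,1) {$u$};\node[right] at (1,.5) {$\beta$};
\node[left] at (0,.5) {$\alpha$};\node[below] at (.5,0) {$v$};
\node at (.5,-.6) {$Z(u,\beta;\alpha,v)$};
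\begin{scope}[xshift=2.6cm]
\draw (0,1) -- (1,1) -- (1,0) -- cycle;
\node[above] at (.5,1) {$\lambda$};\node[right] at (1,.5) {$\mu$};
\node[below left] at (.5,.5) {$\nu$};
\node at (.5,-.6) {$\Pup(\lambda,\mu;\nu)$};
\end{scope}
\begin{scope}[xshift=5.2cm]
\draw (0,1) -- (0,0) -- (1,0) -- cycle;
\node[left] at (0,.5) {$\lambda$};\node[below] at (.5,0) {$\mu$};
\node[above right] at (.5,.5) {$\nu$};
\node at (.5,-.6) {$\Pdown(\lambda,\mu;\nu)$};
\end{scope}
\end{tikzpicture}
\end{center}
Now take $N=n$ and $z=y$, and cut the square along its main diagonal. The two
halves are the triangles pointing up and down of \cite{WZJ}, with all sides
oriented to the right. A \emph{puzzle} is a tiling of one half. The halved cells
on the diagonal are filled with the following half-tiles of weight~$1$, whose
diagonal label is $0$ (green) or $1$ (red):
\begin{equation}\label{eq:half}
\begin{array}{lcccc}
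(\text{top},\text{right};\text{diagonal}):&(0,0;0)&(2,1;0)&(1,1;1)&(0,2;1),\\
(\text{left},\text{bottom};\text{diagonal}):&(0,0;0)&(1,2;0)&(1,1;1)&(2,0;1).
\end{array}
\end{equation}
Let $\Pup(\lambda,\mu;\nu)$ and $\Pdown(\lambda,\mu;\nu)$ be the total weights
of the puzzles with the boundaries shown above, where $w=y_i/y_j$ in the cell
$(i,j)$.

\subsection{Equivariant theorems}
\begin{thm}[\cite{WZJ}]\label{thm:main}
$\displaystyle G^\lambda(x;y)\,G^\mu(x;y)\equiv
\sum_\nu\Pup(\lambda,\mu;\nu)\,G^\nu(x;y)$.
\end{thm}

\begin{ex}
For $\lambda=01101$, $\mu=01011$, $\nu=10110$ there is one puzzle. To the right
of the diagonal its rows are
$\T{10}\T7\T2\T6$, $\T6\T8\T{10}$, $\T7\T2$ and $\T3$. The coefficient is the
weight $-y_4/y_2$ of $\T8$, in agreement with the computation in \cite{WZJ}.
\end{ex}

\begin{thmd}[\cite{WZJ}]\label{thm:dual}
$\displaystyle G_\lambda(x;y)\,G_\mu(x;y)\equiv
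\sum_\nu\Pdown(\lambda,\mu;\nu)\,G_\nu(x;y)$.
\end{thmd}

\begin{ex}
For $n=2$, $k=1$ we have $G_{10}=x_1/y_2$ and $G_{01}\equiv1-x_1/y_2$, so
$G_{10}^2\equiv G_{10}-(y_1/y_2)G_{01}$. The two terms come from $\T6$ and
$\T8$ in the cell $(1,2)$.
\end{ex}

\subsection{Two secondary alphabets}
The same argument gives rules of Molev--Sagan type \cite{MS}.

\begin{thm}\label{thm:MS}
$\displaystyle G^\lambda(x;y)\,G^\mu(x;z)\equiv
\sum_\nu Z(\lambda,\mu;1^n,\hat\nu)\,G^\nu(x;y)$.
\end{thm}

\begin{thmd}\label{thm:MSdual}
$\displaystyle G_\lambda(x;z)\,G_\mu(x;y)\equiv
\sum_\nu Z(\hat\nu,1^n;\lambda,\mu)\,G_\nu(x;y)$.
\end{thmd}

A rule for the first product, valid more generally for separated descents, is
given in \cite{FGX}. The second is compared with \cite[Theorem~$2''$]{WZJ} in
Section~\ref{sec:discuss}.

\subsection{On the order of proofs}
All four theorems come from the single identity \eqref{eq:master}. We obtain
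Theorem~\ref{thm:main} first, and its proof is complete at the end of
Section~\ref{ssec:main}. Theorems~\ref{thm:MS}, \ref{thm:MSdual} and
\ref{thm:dual} follow, in that order.

\section{Alternants and the five-vertex model}\label{sec:model}

\subsection{Grothendieck polynomials as alternants}
Put $\Delta=\prod_{i<j}(x_i-x_j)$, and define
\[
\varphi_\ell(t)=\prod_{j<\ell}\Big(1-\frac t{y_j}\Big),\qquad
\Sym f=\frac1\Delta\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\,
\sigma\big(x_1^{k-1}x_2^{k-2}\cdots x_k^0\,f\big).
\]
The operator $\Sym$ is linear over symmetric polynomials. Moreover,
\begin{equation}\label{eq:kill}
\Sym f=0\quad\text{if $x_if$ is symmetric in $x_i,x_{i+1}$,}
\end{equation}
because the polynomial being antisymmetrized is then symmetric in these two
variables. We recall the bialternant formula (see \cite{IN}), with its short
proof.

\begin{lem}\label{lem:alt}
If the zeros of $\lambda$ are at $\ell_1<\dots<\ell_k$, then
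$G^\lambda=\Sym\big(\prod_i\varphi_{\ell_i}(x_i)\big)$. In particular
$G^\varnothing=1$.
\end{lem}

\begin{proof}
The right side is $\Delta^{-1}\det(x_j^{k-i}\varphi_{\ell_i}(x_j))$. If
$\ell_i=r+i$ for all $i$, remove the factor $\varphi_{r+1}(x_j)$ from each
column. Row $i$ is then $x_j^{k-i}$ plus a combination of
$x_j^{k-i+1},\dots,x_j^{k-1}$, so the remaining determinant is $\Delta$. Taking
$r=n-k$ gives the initial condition in \eqref{eq:def}, and $r=0$ gives the
value $1$. The recursion holds because $D_m\varphi_{m+1}=\varphi_m$, while every
other $\varphi_\ell$ is symmetric in $y_m,y_{m+1}$.
\end{proof}

\subsection{The five-vertex model}
The tiles $\T1,\dots,\T5$ are exactly those with top and bottom in $\{0,2\}$
and with left and right in $\{0,1\}$. Let $Y(c,\beta;\alpha,d)$ be defined like
$Z$, but using only these five tiles, on a grid with $k$ columns, and with
$w=x_i/z_j$.

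Consider families of polynomials $g=(g_c)$ indexed by $c\in\{0,2\}^k$. A single
row, with parameter $z$ and end labels $\alpha,\beta\in\{0,1\}$, acts on them by
\[
(\tau g)_c=\sum_dY(c,\beta;\alpha,d)\,g_d .
\]
Call $g$ \emph{balanced} if, for every $i<k$, the four polynomials
\begin{equation}\label{eq:bal}
g_{00},\qquad g_{22},\qquad g_{02}+g_{20},\qquad x_i\,g_{02}
\end{equation}
are symmetric in $x_i,x_{i+1}$. Here the subscript shows $c_ic_{i+1}$, and the
other letters of $c$ are fixed arbitrarily.

\begin{lem}\label{lem:bal}
If $g$ is balanced, then so is $\tau g$.
\end{lem}

\begin{proof}
Fix the tiles outside columns $i,i+1$. Their weights do not involve
$x_i,x_{i+1}$, so it suffices to treat a row of two cells, with parameters
$p=x_i/z$ and $q=x_{i+1}/z$. From \eqref{eq:tiles}, the family $g'=\tau g$ is
\begin{equation}\label{eq:two}
\begin{array}{c|cccc}
(\alpha,\beta)&g'_{00}&g'_{02}&g'_{20}&g'_{22}\\ \hline
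(0,0)&g_{00}&0&p\,g_{02}&0\\
(1,0)&(1-p)g_{02}+g_{20}&0&g_{22}&0\\
(0,1)&0&q\,g_{00}&p(1-q)g_{00}&p\,g_{02}\\
(1,1)&(1-p)(1-q)g_{00}&(1-p)g_{02}+q\,g_{20}&(1-q)g_{20}&g_{22}
\end{array}
\end{equation}
By hypothesis $r=p\,g_{02}$ and $s=g_{02}+g_{20}$ are symmetric. The first line
is therefore balanced, and so is the second, where $g'_{00}=s-r$. In the third,
$g'_{02}+g'_{20}=(p+q-pq)g_{00}$ and $p\,g'_{02}=pq\,g_{00}$. In the fourth,
$g'_{02}+g'_{20}=s-r$ and $p\,g'_{02}=pq\,s+(1-p-q)r$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Key lemma}
Let $u\in\{0,1,2\}^n$ have exactly $k$ letters different from $1$. We call
these letters \emph{particles}. If their positions are $\ell_1<\dots<\ell_k$
and they spell the word $c\in\{0,2\}^k$, put
\[
[u,g]=\Sym\Big(g_c\prod_{i=1}^k\varphi_{\ell_i}(x_i)\Big).
\]

\begin{lem}\label{lem:key}
Let $g$ be balanced, and let $\tau$ be the row with parameter $z$ and end
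labels $\alpha,\beta\in\{0,1\}$. Then
\[
[u,\tau g]\equiv\sum_vZ(u,\beta;\alpha,v)\,[v,g],
\]
where $Z$ refers to one row with the same parameter, and $v$ runs over words
with $k$ particles.
\end{lem}

\begin{proof}
The left side is a sum over five-vertex rows with top $c$ and end labels
$\alpha,\beta$. A row with bottom $d$ contributes
\[
\Sym\Big(g_d\prod_{i=1}^kf_i(x_i)\varphi_{\ell_i}(x_i)\Big),
\]
where $f_i(x_i)$ is the weight of its $i$-th tile. We absorb the factors $f_i$
for $i=1,\dots,k$ in turn. Since
$t\varphi_\ell(t)=y_\ell(\varphi_\ell(t)-\varphi_{\ell+1}(t))$, we have
\begin{equation}\label{eq:hop}
f_i\,\varphi_\ell=f_i(y_\ell)\,\varphi_\ell
+\varepsilon\,\frac{y_\ell}z\,\varphi_{\ell+1},
\qquad
\varepsilon=\begin{cases}
0&\text{for }\T1,\T2,\T3,\\ -1&\text{for }\T4,\\ +1&\text{for }\T5.
\end{cases}
\end{equation}
In the first term we say that particle $i$ \emph{stays}, and in the second that
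it \emph{moves} to $\ell+1$. The tile of a moving particle is $\T4$ or $\T5$,
so it has right label $1$ and bottom label $0$.

We apply \eqref{eq:hop} with $\ell=\ell_i$, unless particle $i-1$ has just moved
to $\ell_i$. In that case the argument of $\Sym$ is $h\,g_d\,f_i(x_i)$, where
$h$ is $\varphi_{\ell_i}(x_{i-1})\varphi_{\ell_i}(x_i)$ times factors free of
$x_{i-1},x_i$. Thus $h$ is symmetric in these two variables. We also know that
$d_{i-1}=0$ and that tile $i$ has left label $1$, which leaves two cases.
\begin{itemize}
\item Tile $i$ is $\T2$ or $\T3$. Then $f_i=1$ and $d_{i-1}d_i=02$, so
$x_{i-1}hg_d$ is symmetric in $x_{i-1},x_i$. The term vanishes by
\eqref{eq:kill}.
\item Tile $i$ is $\T5$. Then $d_{i-1}d_i=00$, so $hg_d$ is symmetric in
$x_{i-1},x_i$, and $\Sym(x_ihg_d)=0$ by \eqref{eq:kill}. We may therefore
replace $f_i=1-x_i/z$ by $1-x_i/y_{\ell_i}$. This turns $\varphi_{\ell_i}(x_i)$
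into $\varphi_{\ell_i+1}(x_i)$, so particle $i$ moves with coefficient $1$. We
say that it is \emph{pushed}.
\end{itemize}
At the end the positions are again strictly increasing. A term in which a
particle reaches $n+1$ is $\equiv0$, because $\varphi_{n+1}$ vanishes at
$y_1,\dots,y_n$. Every other term is a multiple of $[v,g]$, where $v$ has the
letters of $d$ at the new positions.

Record such a term in a row of $n$ cells with top $u$ and bottom $v$. Label a
vertical edge $2$ if a particle moves across it. Otherwise, if $i$ particles of
$u$ lie to its left, copy the label of the five-vertex edge that has $i$ tiles
to its left. With $w=y_\ell/z$, the possibilities for cell $\ell$ are as
follows.
\[
\begin{array}{ll|c|c}
\text{particle of $u$ at $\ell$}&\text{arrival from $\ell-1$}
 &\text{tile}&\text{coefficient}\\ \hline
\text{stays}&\text{no}&\T1,\dots,\T5&f_i(y_\ell)\\
\text{none}&\text{no}&\T6,\ \T7&1\\
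\text{moves, from }\T4&\text{no}&\T8&-w\\
\text{moves, from }\T5&\text{no}&\T9&w\\
\text{none}&\text{yes}&\T{10}&1\\
\text{is pushed}&\text{yes}&\T{11}&1
\end{array}
\]
These are the eleven tiles of \eqref{eq:tiles}, with their weights.

Conversely, take any tiled row with top $u$ and end labels $\alpha,\beta$.
Delete the tiles with top $1$, replace $\T8$ by $\T4$, and replace $\T9$ and
$\T{11}$ by $\T5$. On vertical edges this only changes $2$ into $1$, after which
each deleted tile has equal left and right labels. The result is therefore a
five-vertex row. The edges labelled $2$ specify which particles move, and a
moving particle that lands on another meets $\T{11}$, that is, pushes it. Hence
each tiled row records exactly one term.
\end{proof}

\begin{prop}\label{prop:master}
Let $\alpha,\beta\in\{0,1\}^N$ and $e,e'\in\{0,2\}$. Write $\lambda^{(0)}=\lambda$
and $\lambda^{(2)}=\hat\lambda$. Then $Y(e^k,\beta;\alpha,e'^{\,k})$ is
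symmetric in $x$, and
\begin{equation}\label{eq:master}
Y(e^k,\beta;\alpha,e'^{\,k})\,G^\lambda\equiv
\sum_\nu Z(\lambda^{(e)},\beta;\alpha,\nu^{(e')})\,G^\nu .
\end{equation}
\end{prop}

\begin{proof}
Let $g_c$ be $1$ for $c=e'^{\,k}$ and $0$ otherwise. This family is balanced.
If $\tau_j$ denotes row $j$, then all the families $\tau_j\cdots\tau_Ng$ are
balanced by Lemma~\ref{lem:bal}. The component of $\tau_1\cdots\tau_Ng$ at $e^k$
is $Y(e^k,\beta;\alpha,e'^{\,k})$, which is thus symmetric. Applying
Lemma~\ref{lem:key} $N$ times gives
\[
[\lambda^{(e)},\tau_1\cdots\tau_Ng]\equiv
\sum_vZ(\lambda^{(e)},\beta;\alpha,v)\,[v,g].
\]
On the left, the symmetric factor comes out of $\Sym$ and leaves $G^\lambda$, by
Lemma~\ref{lem:alt}. On the right, $[v,g]$ is $G^\nu$ if $v=\nu^{(e')}$, and is
zero for all other $v$.
\end{proof}

\subsection{Frozen regions}
\begin{lem}\label{lem:frozen}
Let $N=n$ and $z=y$. Then
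\begin{enumerate}
\item $Z(\lambda,\mu;1^n,\hat\nu)=\Pup(\lambda,\mu;\nu)$;
\item $Z(\hat\nu,1^n;\lambda,\mu)=\Pdown(\lambda,\mu;\nu)$;
\item $\Pup(\varnothing,\mu;\nu)=\delta_{\mu,\nu}$.
\end{enumerate}
\end{lem}

\begin{proof}
On the diagonal $w=1$, so we may exclude $\T5$ there.

(1) Suppose that the cells $(i,j)$ with $j\geq i$ have left label $1$, as they
do for $i=1$. The diagonal cell is then $\T2,\T3,\T7$ or $\T9$, and has bottom
$1$ or $2$. The only tiles with left label $1$ and top $1$ or $2$ are $\T7$ and
$\T3$. These have weight $1$, right label $1$, and bottom equal to top. So they
fill the rest of the column, and the hypothesis passes to $i+1$. The lower
triangle is thus determined by $\hat\nu$ and has weight $1$. The diagonal cell
is $\T2$ or $\T3$ if $\nu_i=0$, and $\T7$ or $\T9$ if $\nu_i=1$. These have
weight $1$, and their upper halves are exactly the half-tiles in
\eqref{eq:half} with diagonal label $\nu_i$.

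(2) Argue in the same way from the last column. If the cells $(i,j)$ with
$j\leq i$ have right label $1$, the diagonal cell is $\T3,\T4,\T7$ or $\T{10}$,
and has top $1$ or $2$. The cells above it must then be $\T7$ or $\T3$, and have
left label $1$. The diagonal cell is $\T3$ or $\T4$ if $\nu_i=0$, and $\T7$ or
$\T{10}$ if $\nu_i=1$. Their lower halves are again those of \eqref{eq:half}.

(3) Consider the first row, whose top is $0^k1^{n-k}$. No tile or half-tile has
top $1$ and right $2$. Nor can top $0$ occur with right $1$: this would force
$\T5$ all the way to the diagonal, where no half-tile fits. The cells with top
$0$ are therefore $\T1$ or $\T{11}$. If $\mu_1=0$, all vertical edges of the row
are $0$, and the bottom of the row is $0^{k-1}1^{n-k}$. If $\mu_1=1$, the first
$k$ vertical edges are $2$ and the others are $1$, and the bottom is
$0^k1^{n-k-1}$. In both cases the row has weight $1$ and $\nu_1=\mu_1$. We
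conclude by induction on $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:main}
Put $Y^\mu(x;z)=Y(0^k,\mu;1^n,2^k)$. By \eqref{eq:master},
\begin{equation}\label{eq:pre}
Y^\mu(x;z)\,G^\lambda\equiv\sum_\nu Z(\lambda,\mu;1^n,\hat\nu)\,G^\nu .
\end{equation}
At $z=y$ the coefficients become $\Pup(\lambda,\mu;\nu)$, by
Lemma~\ref{lem:frozen}(1). Taking $\lambda=\varnothing$ and using
Lemma~\ref{lem:frozen}(3), we find $Y^\mu(x;y)\equiv G^\mu$. Substituting this
back into \eqref{eq:pre} proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:MS}}
Append $k$ ones to $\mu$. This does not change $G^\mu$, by Lemma~\ref{lem:alt}.
It does not change $Y^\mu$ either, since a row with right label $1$ and bottom
$2^k$ consists of tiles $\T3$. We may thus use $Y^\mu(x;y)\equiv G^\mu$ with
$n+k$ in place of $n$, and specialize $x$ to $(y_{n+1},\dots,y_{n+k})$. These
variables occur in neither polynomial, so
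\begin{equation}\label{eq:YG}
Y^\mu(x;z)=G^\mu(x;z)
\end{equation}
identically. Now \eqref{eq:pre} is the theorem. \qed

\subsection{Proof of the dual theorems}
For a symmetric polynomial $f$, put
\[
\langle f\rangle=\sum_{J\subseteq\{1,\dots,n\},\ |J|=k}
\frac{f(y_J)}{\prod_{i\in J,\,j\notin J}(1-y_i/y_j)} .
\]
The following duality is standard (see \cite{AGM}). We include a proof for
completeness.

\begin{lem}\label{lem:dual}
$\langle G^\lambda G_\mu\rangle=\delta_{\lambda,\mu}$. Hence the $G^\lambda$ and
the $G_\mu$ are dual bases modulo $\equiv$, over the field of rational
functions in the parameters.
\end{lem}

\begin{proof}
Let $\ell_a$ and $m_b$ be the positions of the zeros of $\lambda$ and $\mu$. By
\eqref{eq:defdual} and Lemma~\ref{lem:alt},
\[
G_\mu=(-1)^{\binom k2}\Delta^{-1}
\det\Big(\frac{x_j^b}{y_{m_b}}\prod_{r>m_b}(1-x_j/y_r)\Big)_{b,j}.
\]
Since $\prod_{i\neq j}(1-x_i/x_j)=(-1)^{\binom k2}\Delta^2\prod_ix_i^{1-k}$, the
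Cauchy--Binet formula gives $\langle G^\lambda G_\mu\rangle=\det M$, where
\[
M_{ab}=\frac1{y_{m_b}}\sum_{i=\ell_a}^{m_b}
\frac{y_i^{\,b-a+1}}{\prod_{\ell_a\leq j\leq m_b,\ j\neq i}(1-y_i/y_j)} .
\]
This sum is empty if $\ell_a>m_b$. Otherwise it is a multiple of
$\sum_iy_i^{b-a}/\prod_{j\ne i}(y_i-y_j)$, which vanishes by Lagrange
interpolation if $0\leq b-a<m_b-\ell_a$. So if $\ell_c>m_c$ then $M_{ab}=0$ for
$a\geq c\geq b$, and if $\ell_c<m_c$ then $M_{ab}=0$ for $a\leq c\leq b$. Either
zero block forces $\det M=0$. If $\lambda=\mu$, then $M$ is unitriangular.
Finally, each family has $\binom nk$ members, as many as there are subsets $J$.
\end{proof}

Rotate a tiling counted by $Y(2^k,1^n;\lambda,0^k)$ through 180 degrees. This
exchanges $\T2$ with $\T4$ and preserves $\T1,\T3,\T5$. The result is a tiling
counted by $Y^{\lambda^*}$, with both alphabets reversed. The original weight is
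the new weight times $\prod_{\T4}w\big/\prod_{\T2}w$, the products being taken
in the original tiling. Only $\T2$ and $\T4$ change the label along a row or a
column, and they do so in opposite directions. Hence $\T4$ outnumbers $\T2$ by
one in every column and in every row $j$ with $\lambda_j=0$, and the two are
equally frequent in the other rows. The ratio is therefore
$\prod_ix_i\prod_{\lambda_j=0}z_j^{-1}$. By \eqref{eq:YG} and
\eqref{eq:defdual},
\[
Y(2^k,1^n;\lambda,0^k)=G_\lambda(x;z).
\]
Now \eqref{eq:master} reads
$G_\lambda(x;z)\,G^\nu\equiv\sum_\mu Z(\hat\nu,1^n;\lambda,\mu)\,G^\mu$.
By Lemma~\ref{lem:dual},
\[
Z(\hat\nu,1^n;\lambda,\mu)=\langle G_\lambda(x;z)\,G^\nu G_\mu\rangle ,
\]
and this is also the coefficient of $G_\nu$ in $G_\lambda(x;z)\,G_\mu$. That
proves Theorem~\ref{thm:MSdual}. Setting $z=y$ and applying
Lemma~\ref{lem:frozen}(2) gives Theorem~\ref{thm:dual}. \qed

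\section{Discussion}\label{sec:discuss}

\subsection{Polynomial identities}
In Lemma~\ref{lem:key}, the relation $\equiv$ serves only to discard a particle
that leaves the grid. A particle advances at most one step per row. So
\eqref{eq:master} is an equality of polynomials as soon as $\lambda$ ends in
$N$ ones.

\subsection{Other rules}
Setting all $y_i=1$ in Theorems~\ref{thm:main} and~\ref{thm:dual} removes $\T5$
and leaves a sign for each $K$-tile. This gives Vakil's rule and its dual. The
variants in \cite{WZJ} with a reversed alphabet follow by duality, as is noted
there, and we do not restate them.

Theorem~$2''$ of \cite{WZJ} expresses the coefficient in our
Theorem~\ref{thm:MSdual} as $Z(\nu,\varnothing;\lambda,\mu)$. By
\eqref{eq:master} and Lemma~\ref{lem:dual}, this is the coefficient of $G_\nu$
in $Y(0^k,\varnothing;\lambda,0^k)\,G_\mu$. To compare the two rules, read the
vertical edges labelled $0$ and the horizontal edges labelled $2$ of the
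five-vertex model as disjoint paths running left and down. If $\lambda_1=1$, no
path exits through the first row. For both
$Y(0^k,\varnothing;\lambda,0^k)$ and $Y(2^k,1^n;\lambda,0^k)$, disjointness then
forces the paths to fill the cells $(i,j)$ with $j\leq i$, with weight $1$, and
to leave the cells $(i,i)$ downwards. The two partition functions are thus
equal, and we recover Theorem~$2''$ in this case.

If $\lambda_1=0$ and $z\neq y$, the two boundaries can give different answers,
and the statement in the arXiv version of \cite{WZJ} should be replaced by
Theorem~\ref{thm:MSdual}. For instance, when $\lambda=\mu=\nu=01$ the
coefficient is $(y_1/z_1)(1-y_1/z_2)$, whereas
$Z(\nu,\varnothing;\lambda,\mu)=1-y_1/z_2$. This does not affect the two main
theorems.

\end{document}
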